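\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
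\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title[K\'atai's criterion and random multiplicative functions]{K\'atai's criterion and the central limit theorem for random multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a Steinhaus random multiplicative function and let $(a_n)$ be arbitrary bounded weights. Suppose that the correlations $\sum_n a_{pn}\overline{a_{p'n}}$ save a factor $(\log\log\log\log p)^{1+\eps}$ for primes $p<p'<2p$ up to $\exp\exp((\log\log N)^{1/2+\eps})$. We prove that every limit law of $N^{-1/2}\sum_{n\le N}a_nf(n)$ is then an explicit Gaussian mixture with no loss of variance, and we obtain a necessary and sufficient condition for it to be Gaussian. The exponents $1$ and $1/2$ are both best possible. We also prove an inverse theorem: better than square-root cancellation forces the matrix $(a_{pn})$ to have a large component of low rank.
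\end{abstract}
\maketitle

\section{Introduction}
A Steinhaus random multiplicative function is a completely multiplicative function $f$ whose values at the primes are independent and uniform on the unit circle. Although the variables $f(n)$ are orthonormal, Harper \cite{Ha20} showed that
\begin{equation}\label{eq:harper}
\E\Big|\sum_{n\le N}f(n)\Big|\asymp\frac{\sqrt N}{(\log\log N)^{1/4}},
\end{equation}
and Gorodetsky and Wong \cite{GW} showed that the correctly normalized sum has a non-Gaussian limit. This raises the question of which weights restore the central limit theorem, and which allow the extra cancellation in \eqref{eq:harper} to survive.

Throughout, the weights $a_n$ may depend on $N$. They satisfy $|a_n|\le1$, and $a_n=0$ for $n>N$. We allow $N$ to tend to infinity along any sequence, and we put
\[
S(N):=\frac1{\sqrt N}\sum_n a_nf(n),\qquad c_N(r,s):=\frac1N\sum_n a_{rn}\overline{a_{sn}}.
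\]
The trivial bound is $|c_N(r,s)|\le1/\max(r,s)$.

The general tool for such sums is the criterion of Soundararajan and Xu \cite{SX}. It asks for a sum over the off-diagonal solutions of $n_1n_2=n_3n_4$ to be negligible, and so it involves dilations of the weights by very large integers. It has been verified for linear phases \cite{SX} and random weights \cite{Xu26}, and Wang \cite{Wa} treated polynomial phases by computing all moments. For periodic weights, Schlitt found an exact condition.

\begin{thm}[Schlitt \cite{Sc}]\label{thm:schlitt}
Suppose that $\|\ell\theta\|\gg\exp(-\ell^{1/127})$ for $\ell\ge1$. Let $g$ be a $1$-periodic function of bounded variation with mean zero and $\|g\|_2=1$. Then $N^{-1/2}\sum_{n\le N}g(\theta n)f(n)$ converges in distribution to $\mathcal{CN}(0,1)$ if and only if $\int_0^1g(rx)\overline{g(sx)}\,dx=0$ for all coprime $r\ne s$.
\end{thm}

This condition says that $c_N(r,s)\to0$. The same correlations appear in the criterion of K\'atai \cite{Ka} and of Bourgain, Sarnak and Ziegler \cite{BSZ}: if $c_N(p,p')\to0$ for all distinct primes $p,p'$, then the sum of $a_n$ against any bounded multiplicative function is $o(N)$. Our first theorem shows that a very weak quantitative form of their hypothesis controls the random sum at the scale $\sqrt N$, for all bounded weights.

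\begin{thm}\label{thm:A}
Fix $\eps>0$ and a large constant $C$. Suppose that $c_N(1,1)\to\sigma^2>0$ and that
\begin{equation}\label{eq:K}
|c_N(p,p')|\le\frac{C}{p\,(\log_4p)^{1+\eps}}
\end{equation}
for all primes $p<p'<2p$ with $C\le p\le\exp\exp((\log_2N)^{1/2+\eps})$. Then the following are equivalent.
\begin{enumerate}
\item $S(N)$ converges in distribution to $\mathcal{CN}(0,\sigma^2)$.
\item $c_N(r,s)\to0$ for all fixed coprime $r\ne s$.
\end{enumerate}
\end{thm}

We deduce this from a result with a weaker hypothesis, which also identifies the non-Gaussian limits. For a power of two $P$, let $\CB_P$ be the \emph{block} of primes in $(P,2P]$, and let $\mathbf a_P(n):=(a_{pn})_{p\in\CB_P}$. Define
\[
\Delta_N(P,d):=\max_{\Pi}\ \frac{P}{N|\CB_P|}\sum_n\|\Pi\,\mathbf a_P(n)\|^2\in[0,1],
\]
where $\Pi$ runs over the orthogonal projections of rank at most $d$. This is the normalized sum of the $d$ largest squared singular values of the matrix $(a_{pn})$.

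\begin{thm}\label{thm:B}
Fix $\alpha,\beta\in(0,1)$ with $\alpha\beta>1/2$, a number $\gamma>1$, and a large constant $C$. Suppose that
\begin{equation}\label{eq:H}
\Delta_N\big(P,\exp((\log_2P)^\alpha)\big)\le\frac C{(\log_4P)^\gamma}\qquad\text{for }C\le P\le\exp\exp((\log_2N)^\beta),
\end{equation}
and that $c_N(r,s)\to c(r,s)$ for all coprime $r,s$. Then
\[
V_y:=\sum_{\substack{(r,s)=1\\ P^+(rs)\le y}}c(r,s)f(r)\overline{f(s)}
\]
converges in $L^1$, as $y\to\infty$, to a random variable $V\ge0$ with $\E V=c(1,1)$. Moreover $S(N)$ converges in distribution to $\sqrt V Z$, where $Z\sim\mathcal{CN}(0,1)$ is independent of $V$.
\end{thm}

The limits $c(r,s)$ always exist along a subsequence, so this describes every limit law. It also shows that the phenomenon \eqref{eq:harper} requires structure in the weights.

\begin{cor}[Inverse theorem]\label{cor:inverse}
Fix $\eps>0$. Suppose that $\sum|a_n|^2\gg N$ and that $S(N)\to0$ in probability. Then for all large $N$ there is a $P\le\exp\exp((\log_2N)^{1/2+\eps})$, tending to infinity with $N$, such that
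\[
\Delta_N\big(P,(\log P)^\eps\big)\ge(\log_4P)^{-1-\eps}.
\]
\end{cor}

In other words, this proportion of the mean square of $a_{pn}$ is accounted for by a sum of at most $(\log P)^\eps$ products $\chi_i(p)b_i(n)$. For a completely multiplicative weight, one product accounts for all entries with $pn\le N$.

Neither the range nor the fourfold logarithm in Theorem \ref{thm:A} is an artifact of the proof.

\begin{thm}\label{thm:C}
There are weights $a_n\in\{0,\pm1\}$ such that $c_N(1,1)\to1$ and $c_N(r,s)\to0$ for all fixed $r\ne s$, but $S(N)\to0$ in probability. They can be chosen to have either one of the following properties.
\begin{enumerate}
\item $|c_N(r,s)|\le N^{-1/3}$ for all distinct $r,s\le R$, where $R=R(N)\to\infty$ is any given function with $\log_2R=o(\sqrt{\log_2N})$.
\item $|c_N(r,s)|\ll1/(\max(r,s)\log_4N)$ for all distinct $r,s\le\exp(\sqrt{\log N})$.
\end{enumerate}
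\end{thm}

\begin{rem}
The threshold in (1) is the one found by Xu \cite{Xu24} for sums over rough numbers. A related threshold occurs in short intervals \cite{HSX}. Theorem \ref{thm:C} shows that our hypothesis is nearly optimal as a general criterion. We do not claim that \eqref{eq:H} is necessary for an individual sequence.
\end{rem}

We give two illustrations. The first contains Theorem \ref{thm:schlitt}. The second uses an exponential sum estimate that saves only a small power of a logarithm.

\begin{cor}\label{cor:app}
Fix $\eps\in(0,1)$.
\begin{enumerate}
\item Suppose that $\|\ell\theta\|\ge\exp(-\exp((\log\ell)^{2-\eps}))$ for all large $\ell$, and let $g$ be $1$-periodic and Riemann integrable. Then $N^{-1/2}\sum_{n\le N}g(\theta n)f(n)$ converges in distribution to $\sqrt VZ$, where $V$ is formed with
\[
c(r,s)=\frac1{\max(r,s)}\bigg(\int_0^1g(rx)\overline{g(sx)}\,dx-\Big|\int_0^1g\Big|^2\bigg).
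\]
\item Let $\ell\to\infty$ through primes, let $\exp((\log\ell)^{2/3+\eps})\le N<\ell$, and write $\bar n$ for the inverse of $n$ modulo $\ell$. Then $N^{-1/2}\sum_{n\le N}e(\bar n/\ell)f(n)$ converges in distribution to $\mathcal{CN}(0,1)$.
\end{enumerate}
\end{cor}

Let us describe the proof of Theorem \ref{thm:B}. As in \cite{Ha13,SX}, we order the sum by largest prime factor to obtain a martingale. As in \cite{GW,HSX}, the problem is then to understand its conditional variance. General weights have no Euler product, and our hypothesis does not bound the fourth moment. We instead control the effect of the primes near $\exp\exp t$ by the norm of a random matrix, and we estimate its Schatten norm of exponent $2+2\lambda$, with $\lambda$ small.

Each prime factor costs a factor $1+\lambda$ in this estimate, for a total of about $e^{\lambda t}$. The rows of the matrix are spread over $e^t$ different sizes, which gains about $e^{-\lambda t}$. This balance reflects the criticality behind \eqref{eq:harper}. To break it, we show that each prime factor from a block satisfying \eqref{eq:H} costs only about $1+(1-c)\lambda$ (Lemmas \ref{lem:matrix} and \ref{lem:tensor}). Doing so requires conditioning on these primes, after which the weights are no longer bounded. Proposition \ref{prop:majorant} shows that the gain $e^{-\lambda t}$ survives nonetheless.

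\subsection*{Notation}
We write $\log_k$ for the $k$-fold iterated logarithm, $e(x)=e^{2\pi ix}$ and $y(t)=\exp\exp t$. The largest prime factor of $n$ is $P^+(n)$. The number of distinct prime factors of $n$ is $\omega(n)$, and the number in $(x,x']$ is $\omega(n;x,x')$. The divisor function is $\tau$. For a matrix $A$, we put $|A|=(A^*A)^{1/2}$ and $\|A\|_r=(\tr|A|^r)^{1/r}$, and $\|A\|_\infty$ is the operator norm. For a sequence or array $b$, $\|b\|_r$ is the $\ell^r$ norm. ``Gaussian variable'' means a variable with law $\mathcal{CN}(0,1)$. Implied constants may depend on all fixed parameters.

\section{Useful Lemmas}

\subsection{General Lemmas}

\begin{lem}\label{lem:katai}
If $P$ is large and $P|c_N(p,p')|\le\eta$ for all distinct $p,p'\in\CB_P$, then $\Delta_N(P,\sqrt{\log P})\ll\eta+1/\log P$.
\end{lem}
\begin{proof}
The vectors $v_p=\sqrt{P/N}(a_{pn})_n$ have norm at most $1$, and their pairwise inner products have modulus at most $\eta$. A matrix and its transpose have the same singular values. Hence $|\CB_P|\Delta_N(P,\sqrt{\log P})=\sum_p\|\Pi v_p\|^2$ for some projection $\Pi$ of rank at most $\sqrt{\log P}$. Partition the unit ball of its range into $P^{o(1)}$ sets of diameter at most $1/\log P$. If one of them contains $m$ of the vectors $\Pi v_p$, then the mean of the corresponding $v_p$ has squared norm at most $\eta+1/m$. So $\|\Pi v_p\|^2\ll\eta+1/m+(\log P)^{-2}$ for these $p$. Now sum over $p$.
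\end{proof}

\begin{lem}\label{lem:fourth}
Let the variables $\xi(p)$ be independent, each either Steinhaus or Gaussian, and extend $\xi$ completely multiplicatively. Let $M=\sum_m\xi(m)A_m$ be a finite sum with matrix coefficients, of degree at most one in each Gaussian variable. Then
\[
\E\|M\|_4^4=\sideset{}{^*}\sum_{r,s}\Big\|\sum_nA_{rn}A_{sn}^*\Big\|_2^2\le\big\|(A_{rn})_{r,n}\big\|_4^4\le\Big(\sum_m\tau(m)\|A_m\|_2^2\Big)^2.
\]
The star means that no Steinhaus prime divides both $r$ and $s$.
\end{lem}
\begin{proof}
Working one prime at a time, we see that $\E\,\xi(m_1)\overline{\xi(m_2)}\xi(m_3)\overline{\xi(m_4)}$ is the number of ways to write $(m_1,m_2,m_3,m_4)=(rn,sn,sn',rn')$ under the starred condition. In particular, a Gaussian prime dividing all four $m_i$ contributes $2$ to both sides. This proves the identity. Removing the star gives the first inequality, and $\|\cdot\|_4\le\|\cdot\|_2$ gives the second.
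\end{proof}

The next lemma is a form of the standard bound for total variation in terms of the Hellinger process; see \cite[Chapter V]{JS}.

\begin{lem}\label{lem:hellinger}
Let $(U_i)_{0\le i\le n}$ be a nonnegative martingale with $\E U_0\le1$. Put $e_i=\sqrt{U_i}-\sqrt{U_{i-1}}$ and $\Sigma=\sum_i\E e_i^2$. Then $\E|U_n-U_0|\ll\sqrt\Sigma$.
\end{lem}
\begin{proof}
We may assume that $\Sigma\le1$. Writing $\E_i$ for conditional expectation at time $i$, we have
\[
U_i-U_{i-1}=2\sqrt{U_{i-1}}\,(e_i-\E_{i-1}e_i)+(e_i^2-\E_{i-1}e_i^2).
\]
Let $j$ be the first time that $U_j>2U_0$, or $j=n$ if there is none, and sum over $i\le j$. By orthogonality conditional on time $0$, the first terms contribute at most $2\sqrt{2\Sigma}$ in $L^1$. The second terms contribute at most $2\Sigma$. Thus $\E|U_j-U_0|\ll\sqrt\Sigma$. Finally, $\E|U_n-U_j|\le2\E[U_j\mathbf 1_{j<n}]\le4\E|U_j-U_0|$.
\end{proof}

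\subsection{Matrix Inequalities}
Let $0<\lambda\le1$, and put $q=1+\lambda$ and $\vartheta=\lambda/q$. For a random matrix $A$, write
\[
\tn A:=\big(\E\|A\|_{2q}^{2q}\big)^{1/(2q)}.
\]
Part (i) below is a matrix version of holomorphic hypercontractivity \cite{Ja}; compare the real inequality of Ball, Carlen and Lieb \cite{BCL}. Part (iii) is related to Helson's inequality for Hankel forms \cite{He}. The strict improvement in (ii) is the source of our saving.

\begin{lem}\label{lem:matrix}
There is an absolute constant $c\in(0,1)$ with the following property. Let $A,B_1,\dots,B_k$ be random matrices of the same size and of finite norm $\tn\cdot$. Let $w_1,\dots,w_k$ be independent Gaussian variables, independent of these matrices, and put $X=X(w)=\sum w_jB_j$. Then:
\begin{enumerate}
\item[(i)] $\tn{A+X}^2\le\tn A^2+q\,\E_w\tn{X(w)}^2$, where $w$ is held fixed inside the last norm;
\item[(ii)] $\tn{A+X}^2\le\tn A^2+q(1-c\lambda)\tn X^2$;
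\item[(iii)] $\tn{A+w_1B_1}\le\tn{\left(\begin{smallmatrix}A&B_1\\B_1&0\end{smallmatrix}\right)}$.
\end{enumerate}
\end{lem}
\begin{proof}
By adding zeros we may take all matrices to be square. Given $Y$, choose bases in its domain and range in which $Y=\operatorname{diag}(\sqrt{x_i})$, and set
\[
\CH(Y,B):=\sum_{i,j}|B_{ij}|^2\,\frac{x_i^q-x_j^q}{x_i-x_j},
\]
reading the quotient as $qx_i^\lambda$ when $x_i=x_j$. For smooth $\varphi$, the divided difference formula for the derivative of a matrix function gives
\[
\partial_\zeta\partial_{\bar\zeta}\tr\varphi(|Y+\zeta B|^2)\Big|_{\zeta=0}=\sum_{i,j}|B_{ij}|^2\Big(\varphi'(x_j)+x_i\frac{\varphi'(x_i)-\varphi'(x_j)}{x_i-x_j}\Big).
\]
For $\varphi(x)=x^q$ the right side is $q\CH(Y,B)$. Apply the heat equation with $\varphi(x)=(x+\eps)^q$ and let $\eps\to0$. With $Y_t=A+\sqrt tX$, and $X'=X(w')$ for an independent copy $w'$ of $w$, we obtain
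\begin{equation}\label{eq:heat}
\frac d{dt}\tn{Y_t}^{2q}=q\,\E\,\CH(Y_t,X').
\end{equation}

Let $Y,B$ be any random matrices with $\tn Y=\tn B=1$, and put
\[
\eta=\tfrac12\E\big\||B|^q-|Y|^q\big\|_2^2=1-\E\tr(|B|^q|Y|^q).
\]
Define $\eta^*$ in the same way from $B^*$ and $Y^*$. We claim that
\begin{equation}\label{eq:stable}
\E\,\CH(Y,B)\le q\big(1-\tfrac\lambda3\max(\eta,\eta^*)^3\big).
\end{equation}
For $0\le u\le1$, let $\mathsf D_u$ be the positive operator $Z\mapsto u|Y^*|^{2q}Z+(1-u)Z|Y|^{2q}$ on the Hilbert space of matrices. Write $B=U|B|$ with $U$ unitary, and define
\[
G_u(z):=\E\big\langle\mathsf D_u^z(U|B|^{q(1-z)}),\,U|B|^{q(1-\bar z)}\big\rangle\qquad(0\le\Re z\le1),
\]
with the convention $0^z=0$. Since
\[
\frac{x^q-x'^q}{x-x'}=q\int_0^1(ux+(1-u)x')^\lambda du\le q\int_0^1(ux^q+(1-u)x'^q)^\vartheta du,
\]
we have $\E\,\CH(Y,B)\le q\int_0^1G_u(\vartheta)\,du$. The function $G_u$ is bounded and analytic in the strip, and $|G_u|\le1$ on $\Re z=0$. The same bound holds on $\Re z=1$, because $\E\langle\mathsf D_uZ,Z\rangle\le1$ whenever $\|Z\|_\infty\le1$. So $1-\Re G_u$ is a nonnegative harmonic function. Harnack's inequality in the disc $|z-\frac12|<\frac12$ gives
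\[
1-G_u(\vartheta)\ge\lambda\big(1-G_u(\tfrac12)\big)\ge0.
\]
Left and right multiplication commute, so subadditivity of the square root gives
\[
G_u(\tfrac12)\le\sqrt u\,\E\tr(|B^*|^q|Y^*|^q)+\E\tr(|B|^q|Y|^q)\le\sqrt u+1-\eta.
\]
As $\int_0^1(\eta-\sqrt u)_+du=\eta^3/3$, and the argument for $\eta^*$ is symmetric, \eqref{eq:stable} follows.

To prove (i), apply \eqref{eq:stable} for each fixed $w'$ and discard the saving. By homogeneity and \eqref{eq:heat}, the derivative of $\tn{Y_t}^2$ is at most $q\,\E_w\tn{X(w)}^2$. Now integrate over $0\le t\le1$.

To prove (ii), apply \eqref{eq:stable} to $Y=Y_t$ and $B=X'$, each rescaled to have norm $1$. It suffices to bound $\max(\eta,\eta^*)$ below by an absolute constant. Suppose instead that it tends to zero along some sequence of examples. Ando's inequality \cite{An} states that $\|A_1^{1/q}-A_2^{1/q}\|_{2q}^{2q}\le\|A_1-A_2\|_2^2$ for positive matrices $A_1,A_2$. Hence $\tn{\,|X'|-|Y|\,}$ and $\tn{\,|X'^*|-|Y^*|\,}$ tend to zero.

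Let $X''$ be formed from a further independent copy of $w$. For $|\zeta|=1$, the pair $(Y,(X'+\zeta X'')/\sqrt2)$ has the same law as $(Y,X')$. By H\"older's inequality, $\frac12|X'+\zeta X''|^2-|Y|^2$ therefore tends to zero in the norm $(\E\|\cdot\|_q^q)^{1/q}$, uniformly in $\zeta$. Averaging against $\bar\zeta$ shows that $\E\|X'^*X''\|_q^q\to0$. However, $\|X'^*X''\|_q=\||X'^*|\,|X''^*|\|_q$, and the last product approaches $|Y^*|^2$, which has norm $1$. This is a contradiction.

To prove (iii), put
\[
Y_t=\begin{pmatrix}A+\sqrt t\,w_1B_1&\sqrt{1-t}\,B_1\\ \sqrt{1-t}\,B_1&0\end{pmatrix},\qquad B=\begin{pmatrix}B_1&0\\0&0\end{pmatrix}.
\]
The lower left block contributes $(1-t)B^*B$ to $Y_t^*Y_t$, and the upper right block contributes $(1-t)BB^*$ to $Y_tY_t^*$. Differentiating the three occurrences of $t$ separately, we get
\[
\frac d{dt}\tn{Y_t}^{2q}=q\,\E\sum_{i,j}|B_{ij}|^2\Big(\frac{x_i^q-x_j^q}{x_i-x_j}-x_i^\lambda-x_j^\lambda\Big).
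\]
Every term is nonpositive since $\lambda\le1$.
\end{proof}

\subsection{Contractions of Tensors}
Let $\psi\in H_1\otimes\dots\otimes H_k\otimes H$, where all the factors are finite-dimensional complex coordinate spaces. Viewing $\psi$ as a matrix with rows indexed by the $i$th factor, put $\Gamma_i(\psi)=\psi\psi^*$. For $I\subseteq\{1,\dots,k\}$, let $\psi(w_I)$ be the contraction of $\psi$ with independent Gaussian vectors $w_i\in H_i$ for $i\in I$, and put
\[
g_I(\psi):=\|\psi(w_I)\|^2.
\]
For $i\notin I$, the formula for the second moment of a Gaussian quadratic form gives
\begin{equation}\label{eq:onestep}
\E[g_{I\cup\{i\}}^2\mid w_I]=g_I^2+\|\Gamma_i(\psi(w_I))\|_2^2\le2g_I^2.
\end{equation}
The next lemma shows that if no $\Gamma_i$ has a large eigenvalue, then the growth is much slower for most sparse sets $I$. The idea is akin to monogamy of entanglement (see \cite{BH}), and the first step resembles Lata\l a's moment estimates \cite{La}.

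\begin{lem}\label{lem:tensor}
For each $\eps\in(0,1)$ there is a $\delta_0\in(0,1)$ such that the following holds for large $k$. Suppose that $\|\psi\|\le1$ and $\|\Gamma_i(\psi)\|_\infty\le k^{-100k}$ for all $i$. If $I$ contains each index independently with probability $\delta_0$, then
\[
\E_I\E\,g_I^2\le3e^{\eps\delta_0k}.
\]
\end{lem}
\begin{proof}
Put $u=\lfloor\eps k/4\rfloor$ and $K=k^{24}$. Let $I'$ be a set of size $v$, with $u\le v\le4u/3$. By Wick's formula, $\E g_{I'}^K$ is a sum over tuples $(\sigma_i)_{i\in I'}$ of permutations of $\{1,\dots,K\}$. Each term is the full contraction of $K$ copies of $\psi$ and $K$ copies of $\overline\psi$ along a bipartite multigraph. The $a$th copy of $\psi$ is joined to the $\sigma_i(a)$th copy of $\overline\psi$ by an edge of colour $i$. It is also joined to the $a$th copy of $\overline\psi$ by an edge carrying all the remaining factors.

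Call an edge \emph{simple} if no other edge has the same endpoints. Suppose that some colour $i$ has at least $K/4$ simple edges. These edges are disjoint. Contracting one of them produces a tensor of norm $\|\Gamma_i\|_2\le k^{-50k}$, and creates no loop. By repeated use of the Cauchy--Schwarz inequality, a full contraction without loops is at most the product of the norms of the tensors. These terms therefore contribute at most $K^{Kv}k^{-50kK/4}\le1$ in total.

In any other term, at most $Kv/4$ coloured edges are simple. So there are at most $5Kv/8$ distinct pairs $(a,\sigma_i(a))$ with $\sigma_i(a)\ne a$. Each value $\sigma_i(a)$ is equal to $a$, equal to an earlier value for the same $a$, or new. Hence there are at most $(v+1)^{Kv}K^{5Kv/8}\le k^{16Kv}$ such terms, each of modulus at most $1$. We conclude that $\|g_{I'}\|_{L^K}\le k^{22u}$.

Let $I$ and $U$ be disjoint, with $|I|\le u/3$ and $|U|=u$. Let $m_{I,U}$ be the largest squared norm of a contraction of $\psi(w_I)$ with unit vectors $e_i\in H_i$, $i\in U$. Conditioning on the component of each $w_i$ along the optimal $e_i$ and using Jensen's inequality, we find that $\E[g_{I\cup U}^K\mid w_I]\ge(K!)^um_{I,U}^K$. Thus
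\begin{equation}\label{eq:overlap}
\|m_{I,U}\|_{L^2}\le(e/K)^uk^{22u}\le k^{-u}.
\end{equation}

Let $\Omega$ be the event that the mean of $\|\Gamma_i(\psi(w_I))\|_\infty$ over the $k'\ge k/2$ indices $i\notin I$ exceeds $\eps g_I$. For each such $i$, take the projection onto a top eigenvector of $\Gamma_i(\psi(w_I))$. These projections commute. Their joint spectral measure in the unit vector $\psi(w_I)/\sqrt{g_I}$ makes them random variables with values in $\{0,1\}$. On $\Omega$, their sum $X$ has mean at least $\eps k'\ge2u$. Since $\binom Xu/\binom{k'}u\ge((X-u)_+/k')^u$, Jensen's inequality shows that the mean of $m_{I,U}$ over $U$ is at least $(\eps/2)^ug_I$ on $\Omega$. By \eqref{eq:overlap}, $\E[g_I^2\mathbf 1_\Omega]\le k^{-u}$.

It follows from \eqref{eq:onestep} that the mean of $\E g_{I\cup\{i\}}^2$ over $i\notin I$ is at most $(1+\eps)\E g_I^2+k^{-u}$. So the mean of $\E g_I^2$ over the sets of size $j\le u/3$ is at most $2(1+\eps)^j$. For larger $j$ we use the bound $2^j$. Therefore
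\[
\E_I\E g_I^2\le2e^{\eps\delta_0k}+\sum_{j>u/3}\binom kj(2\delta_0)^j,
\]
and the last sum is at most $1$ if $\delta_0$ is small enough.
\end{proof}

\section{Reduction to a Variance Estimate}\label{sec:reduction}
Put $z=\exp(\sqrt{\log N})$, and let $\CF_t$ be the $\sigma$-algebra generated by the $f(p)$ with $p\le y(t)$. Define
\begin{equation}\label{eq:W}
B_p:=\frac1{\sqrt N}\sum_{P^+(m)<p}a_{pm}f(m),\qquad W:=\sum_{p>z}|B_p|^2,\qquad W_t:=\E[W\mid\CF_t].
\end{equation}
The following estimate is proved in Sections \ref{sec:majorant} and \ref{sec:variance}.

\begin{prop}\label{prop:variance}
Assume \eqref{eq:H}. If $T$ is a large integer with $T\le\log_2N+1$, and $T'$ is an integer with $T^\beta\le T'\le T$, then
\[
\E\big(\sqrt{W_T}-\sqrt{W_{T'}}\big)^2\ll(\log_2T)^{-\gamma}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Fix a large integer $u$. Put $T_0=\lceil\log_2N\rceil$, so that $W_{T_0}=W$, and let $T_{i+1}=\max(u,\lceil T_i^\beta\rceil)$ until $u$ is reached. The numbers $\log_2T_i$ with $T_i>u$ are separated by $\gg1$. Proposition \ref{prop:variance} and Lemma \ref{lem:hellinger} therefore give, for all large $N$,
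\begin{equation}\label{eq:conc}
\E|W-W_u|\ll(\log_2u)^{(1-\gamma)/2}.
\end{equation}

Let $S'=\sum_{p>z}f(p)B_p$. This omits from $S(N)$ only integers that are $z$-smooth or divisible by the square of a prime $p>z$. There are $o(N)$ of these, so $\E|S(N)-S'|^2\to0$. For large $N$ we have $W_u=\E[|S'|^2\mid\CF_u]$. On the other hand,
\[
\E[|S(N)|^2\mid\CF_u]=\sum_{\substack{(r,s)=1\\P^+(rs)\le y(u)}}c_N(r,s)f(r)\overline{f(s)}.
\]
As $|c_N(r,s)|\le(rs)^{-1/2}$, dominated convergence shows that $W_u\to V_{y(u)}$ in $L^1$ as $N\to\infty$. By \eqref{eq:conc}, the nonnegative martingale $(V_y)$ is Cauchy in $L^1$. Its limit $V$ satisfies
\begin{equation}\label{eq:fourier}
\E\big[V\overline{f(r)}f(s)\big]=c(r,s)\qquad\text{for }(r,s)=1.
\end{equation}

It remains to apply the martingale central limit theorem, whose short proof we include. Fix $\zeta\in\CC$ and put $\chi=|\zeta|^2/4$. Let $Q_x=\sum_{z<p\le x}|B_p|^2$ and
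\[
\Xi_x=\exp\Big(i\Re\Big(\bar\zeta\sum_{z<p\le x}f(p)B_p\Big)-\chi(W_u-Q_x)_+\Big).
\]
The mean of $\exp(i\Re(\bar\zeta f(p)B_p))$ over $f(p)$ is $e^{-\chi|B_p|^2}+O_\zeta(|B_p|^4)$. Hence
\[
|\E(\Xi_p-\Xi_{p-1})|\le\chi\,\E\big[(Q_p-W_u)_+-(Q_{p-1}-W_u)_+\big]+O_\zeta(\E|B_p|^4).
\]
Lemma \ref{lem:fourth} gives $\sum_{p>z}\E|B_p|^4\ll(\log N)^2/z$. Summing over $p$, and removing the factor $\exp(-\chi(W_u-W)_+)$ from $\Xi_N$, we obtain
\[
\big|\E e^{i\Re(\bar\zeta S')}-\E e^{-\chi W_u}\big|\le\chi\,\E|W-W_u|+o(1).
\]
Let $N\to\infty$ and then $u\to\infty$. The characteristic function of $S(N)$ tends to $\E e^{-|\zeta|^2V/4}$, which is that of $\sqrt VZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and Corollary \ref{cor:inverse}]
Choose $\beta$ with $1/2<\beta<\min(1,1/2+\eps)$, then $\alpha<1$ with $\alpha\beta>1/2$, and put $\gamma=1+\eps$. Note that $\exp((\log_2P)^\alpha)=(\log P)^{o(1)}$. By Lemma \ref{lem:katai}, \eqref{eq:K} implies \eqref{eq:H}. Every sequence of values of $N$ has a subsequence on which all the $c_N(r,s)$ converge, and Theorem \ref{thm:B} applies there. By uniqueness of Laplace transforms, $\sqrt VZ\sim\mathcal{CN}(0,\sigma^2)$ exactly when $V=\sigma^2$ almost surely. By \eqref{eq:fourier} and the definition of $V$, this holds exactly when $c(r,s)=0$ for all coprime $r\ne s$. This proves Theorem \ref{thm:A}.

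If Corollary \ref{cor:inverse} failed, then \eqref{eq:H} would hold along a subsequence for some $C$. A further subsequence would have a limit $\sqrt VZ$ with $\E V>0$, contrary to the assumption that $S(N)\to0$.
\end{proof}

\section{A Bound for Random Matrices with Multiplicative Entries}\label{sec:majorant}
In this section and the next, $T$ is a large integer and
\[
\delta=\tfrac12(\alpha\beta-\tfrac12),\qquad\lambda=T^{-1/2},\qquad h=T^{1/2+\delta},\qquad y_0=e^{T^2}.
\]
The norm $\tn\cdot$ is taken with this $\lambda$. Note that $\lambda h=T^\delta$, so a fixed power of $T$ is $e^{o(\lambda h)}$. Note also that $h=o(T^\beta)$. For $p>y_0$, let the $\xi(p)$ be independent Gaussian variables, and extend $\xi$ multiplicatively.

The \emph{grid} consists of the multiples of $T^{-2}$ in $[\frac34T^\beta,T]$. A \emph{cell} is an interval $(y(u),y(u')]$ with $u<u'$ consecutive grid points. We call $m$ \emph{$k$-regular} if it has at most one prime factor in each cell and, for all grid points $u\le u'$,
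\[
\omega(m;y(u),y(u'))\le u'-u+\frac h{\log T},\qquad\omega(m;y_0,y(u))\le u-k+\frac h{\log T}.
\]
Let $t$ be an integer in $[T^\beta,T]$. Let $\CR$ be the set of integers with no prime factor in $(y_0,y(t)]$ and at least one prime factor above $y(t)$. The upper bound sieve gives
\begin{equation}\label{eq:sieve}
|\CR\cap[1,x]|\ll T^2e^{-t}x\qquad(x>0).
\end{equation}
For an array $b(m,\rho,\kappa)$, let $M(b)$ be the matrix whose entry in row $\rho$ and column $\kappa$ is $\sum_m\xi(m)b(m,\rho,\kappa)$.

\begin{prop}\label{prop:majorant}
Fix $\eps,A>0$, and let $0\le k\le2h$ and $X\ge1$. Suppose that $b$ is supported on triples for which $m$ is squarefree, $k$-regular and composed of primes in $(y_0,y(t)]$, and
\[
\rho,\kappa\in\CR,\qquad\log\rho\le T^2e^t,\qquad Xe^{-T}\le m\rho\kappa\le X.
\]
If $T$ is large enough, then
\[
\tn{M(b)}^2\le e^{-\lambda k+\eps\lambda h}\big(\|b\|_2^2+e^{-Ah}X^{1/2}\|b\|_4^2\big).
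\]
\end{prop}

\begin{proof}
Applying Lemma \ref{lem:matrix}(i) to one variable at a time gives, for any matrices $A_m$ indexed by squarefree $m$,
\begin{equation}\label{eq:count}
\tn{\textstyle\sum_m\xi(m)A_m}^2\le\sum_mq^{\omega(m)}\|A_m\|_{2q}^2.
\end{equation}
This would suffice if each matrix $b(m,\cdot,\cdot)$ were evenly spread over the possible sizes of $\rho$. We treat the uneven part by moving the large prime factors of $m$ into the row and column indices.

\smallskip
\textbf{Step 1: Moving primes.} Put $D=12(A+3)$, $L=\lceil DhT^2\rceil$ and $u_i=t-iT^{-2}$ for $0\le i\le L$. These are grid points. The $i$th cell is $(y(u_i),y(u_{i-1})]$, and $m_i$ denotes the $y(u_i)$-smooth part of $m$. All pairs $(m,\rho)$ below satisfy the conditions on $m$ and $\rho$ in the statement.

Suppose that some divisors $g$ of $m/m_i$ have been selected for each $(m,\rho)$. This defines an array: for each selected $g$, we place the value $b(m,\rho,\kappa)$ at the monomial $m_i$, the row $(\rho,g)$ and the column $(\kappa,m/(m_ig))$. The other entries are zero. The \emph{size} of the row $(\rho,g)$ is $\lfloor\log\rho g\rfloor$.

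We now define which divisors are \emph{alive} at level $i$, and write $b_i$ for their array. At level $0$, the divisor $1$ is alive, so $b_0=b$. Each $g$ alive at level $i-1$ has $g$ as a \emph{child}. It also has the child $gp$ if $m$ has a prime factor $p$ in the $i$th cell. Let $\tilde b_i$ be the array of all the children. Let $E_i(m_i)$ be the set of integers $j$ such that the rows of size $j$ carry more than a proportion $e^{\eps h/2-u_i}$ of $\|\tilde b_i(m_i,\cdot,\cdot)\|_2^2$. Then
\begin{equation}\label{eq:E}
|E_i(m_i)|\le e^{u_i-\eps h/2}.
\end{equation}
A child is alive at level $i$ if the size of its row lies in $E_i(m_i)$.

Applying Lemma \ref{lem:matrix}(iii) to each prime of the $i$th cell gives $\tn{M(b_{i-1})}\le\tn{M(\tilde b_i)}$. By the triangle inequality,
\begin{equation}\label{eq:chain}
\tn{M(b)}\le\tn{M(b_L)}+\sum_{i=1}^L\tn{M(\tilde b_i-b_i)}.
\end{equation}

\smallskip
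\textbf{Step 2: The evenly spread parts.} Fix $m_i$, and let $G$ be the matrix $(\tilde b_i-b_i)(m_i,\cdot,\cdot)$. Since $Xe^{-T}\le m\rho\kappa\le X$, each column of $G$ has nonzero entries in rows of at most $T+2$ sizes. Grouping the rows by size, we find that
\[
\|G\|_\infty^2\le(T+2)e^{\eps h/2-u_i}\|\tilde b_i(m_i,\cdot,\cdot)\|_2^2.
\]
We have $\|G\|_{2q}^2\le\|G\|_2^{2/q}\|G\|_\infty^{2\vartheta}$ and $\omega(m_i)\le u_i-k+h/\log T$. Also $(\lambda-\vartheta)u_i\le1$ and $\|\tilde b_i\|_2^2\le2\|b_{i-1}\|_2^2$. So \eqref{eq:count} gives
\begin{equation}\label{eq:exit}
\tn{M(\tilde b_i-b_i)}^2\le e^{-\lambda k+2\eps\lambda h/3}\|b_{i-1}\|_2^2,\qquad\tn{M(b_L)}^2\le e^{2\sqrt T}\|b_L\|_2^2,
\end{equation}
where the second bound uses only $\omega(m)\le2T$.

\smallskip
\textbf{Step 3: Counting the living divisors.} Let $\CN_i(m,\rho)$ be the number of divisors alive at level $i$, so that $\|b_i\|_2^2=\sum\CN_i|b|^2$. By regularity, $\CN_i\le2^{\omega(m/m_L)}\le e^{4Dh/5}$. For a set $\mathcal E$ of pairs $(m,\rho)$, put
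\[
\mathfrak m(\mathcal E):=T^2e^{-t}\sum_{(m,\rho)\in\mathcal E}\frac1{m\rho}.
\]
Counting the $\kappa$ by \eqref{eq:sieve} and using the Cauchy--Schwarz inequality, we have
\begin{equation}\label{eq:CS}
\sum_{(m,\rho)\in\mathcal E}\sum_\kappa|b(m,\rho,\kappa)|^2\ll\mathfrak m(\mathcal E)^{1/2}X^{1/2}\|b\|_4^2.
\end{equation}
By \eqref{eq:sieve} again, the sum of $1/\rho$ over $\rho\in\CR$ with $\log\rho$ in a given unit interval is $\ll T^2e^{-t}$.

If $\CN_L\ge1$, then $\lfloor\log\rho g\rfloor\in E_L(m_L)$ for some divisor $g$ of $m/m_L$. As $\sum_m1/m\ll e^t$, \eqref{eq:E} gives
\begin{equation}\label{eq:terminal}
\mathfrak m(\CN_L\ge1)\ll T^4e^{4Dh/5}e^{u_L-t}\ll e^{-Dh/6}.
\end{equation}

Next we claim that, for each fixed integer $K$,
\begin{equation}\label{eq:branch}
\mathfrak m(\CN_i>2^K)\le T^{O_K(1)}e^{Dh-K\eps h/2}.
\end{equation}
The living divisors form a binary tree. If $\CN_i>2^K$, then the path to some $g$ alive at level $i$ passes through $K$ nodes with two living children. Let $p_1<\dots<p_K$ be the corresponding primes, and write $m=m_ig_0g_0'p_1\cdots p_K$, where $g_0$ is the part of $g$ coprime to $p_1\cdots p_K$.

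Fix $m_i$, $g_0$, $g_0'$ and the size $s=\lfloor\log\rho g\rfloor$. Fix also the cell of each $p_l$ and whether it divides $g$; there are at most $(2L)^K$ ways to do this. Whatever the $p_l$ are, the sum of $1/\rho$ is $\ll T^2e^{-t}$. Suppose that $p_l$ lies in the $j$th cell. The ancestor of $g$ at level $j$ is $g/(g,m_j)$, and its sibling is alive. Therefore
\[
s-\log(g,m_j)\pm\log p_l\in E_j(m_j)+(-1,1),
\]
with a sign that has already been fixed. Here $m_j$ and the greatest common divisor $(g,m_j)$ depend only on the fixed data and on $p_1,\dots,p_{l-1}$. By Chebyshev's estimate and \eqref{eq:E}, the sum of $1/p_l$ over the primes allowed by this condition is $\ll|E_j(m_j)|e^{-u_j}\le e^{-\eps h/2}$.

We sum over $p_K,\dots,p_1$ in this order. There are $O(T^2e^t)$ values of $s$, and $\sum1/(m_ig_0g_0')\ll e^{u_i}e^{2(t-u_i)}$. The total is at most $T^{O_K(1)}e^{t-u_i}e^{-K\eps h/2}$, which proves \eqref{eq:branch}.

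Take $K$ large in terms of $\eps$ and $A$. Combining \eqref{eq:CS}, \eqref{eq:terminal} and \eqref{eq:branch} with $\CN_i\le e^{4Dh/5}$, we obtain
\[
\|b_i\|_2^2\ll\|b\|_2^2+e^{-(A+2)h}X^{1/2}\|b\|_4^2,\qquad\|b_L\|_2^2\ll e^{-(A+2)h}X^{1/2}\|b\|_4^2.
\]
The proposition follows from \eqref{eq:chain} and \eqref{eq:exit}, since $L\le T^3$ and $\sqrt T+\lambda k=o(h)$.
\end{proof}

\section{Proof of the Variance Estimate}\label{sec:variance}
We now prove Proposition \ref{prop:variance}. Put $\eta=(\log_2T)^{-\gamma}$ and $d=\lceil\exp(h(\log T)^2)\rceil$. We use the blocks $\CB_P$ with $\frac14T^\beta\le\log_2P\le\frac12T^\beta$. They lie above $y_0$, below $z$, and below every cell. Since $1/2+\delta<\alpha\beta$, the hypothesis \eqref{eq:H} gives
\begin{equation}\label{eq:Hused}
\Delta_N(P,d^3)\ll\eta
\end{equation}
for these blocks. We identify $\CB_P$ with $P$ and put $\mu_P=\sum_{p\in\CB_P}1/p$. For a set $J$ of blocks, let $\mu_J=\prod_{P\in J}\mu_P$ and $P_J=\prod_{P\in J}P$. Let $\CU_J$ be the set of products of one prime from each block of $J$.

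\subsection{Choosing the Blocks}
We need \eqref{eq:Hused} to persist when the projection may depend on which other blocks contain a prime factor of $n$. For a set $\CJ$ of blocks, let $\Delta_\CJ(P)$ be defined like $\Delta_N(P,d)$, except that $\Pi$ may be any function of the set of blocks in $\CJ\setminus\{P\}$ that contain a prime factor of $n$.

\begin{lem}\label{lem:blocks}
There is a set $\CJ$ of blocks such that
\[
0.9h\le\sum_{P\in\CJ}\mu_P\le1.1h\qquad\text{and}\qquad\sum_{P\in\CJ}\mu_P\Delta_\CJ(P)\ll\eta h.
\]
\end{lem}
\begin{proof}
Assign the blocks independently and uniformly to $K=\lfloor T^\beta/(4h)\rfloor$ classes $\CJ_1,\dots,\CJ_K$. We have $\sum_P\mu_P=T^\beta/4+o(1)$ and $\mu_P\ll\exp(-T^\beta/4)$. By Chebyshev's inequality, all the classes satisfy the first condition with probability $1-O(1/T)$. Assume that they do, and fix $P$.

Let $J_k(n)$ be the set of blocks in $\CJ_k\setminus\{P\}$ that contain a prime factor of $n$, and let the projections $\Pi_k(J)$ attain $\Delta_{\CJ_k}(P)$. The positive matrix
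\[
R=\sum_k\sum_{J\subseteq\CJ_k\setminus\{P\}}\mu_J\Pi_k(J)
\]
has trace at most $d_1=Kde^{2h}$. Let $Q$ be its spectral projection for the eigenvalues at most $1/d_1$. Then $1-Q$ has rank at most $d_1^2\le d^3$, and $\tr(QRQR)\le1$.

For $k\ne l$, at most $\mu_J\mu_{J'}N/P$ integers $n\le N/P$ have $J_k(n)=J$ and $J_l(n)=J'$. Abbreviating $\Pi_k(J_k(n))$ to $\Pi_k$, we deduce that
\[
\frac PN\sum_{n\le N/P}\sum_{k\ne l}\|\Pi_kQ\Pi_l\|_2^2\le\tr(QRQR)\le1.
\]
The operator $\sum_kQ\Pi_kQ$ has the same norm as the block matrix $(\Pi_kQ\Pi_l)_{k,l}$. This norm is at most $1+(\sum_{k\ne l}\|\Pi_kQ\Pi_l\|_2^2)^{1/2}$. Splitting $\mathbf a_P(n)$ into its components under $1-Q$ and $Q$, we conclude that
\[
\sum_k\Delta_{\CJ_k}(P)\le2K\Delta_N(P,d^3)+4\ll K\eta.
\]
By symmetry, $\Delta_{\CJ_1}(P)$ has expectation $O(\eta)$. It does not depend on the class of $P$ itself. So $\sum_{P\in\CJ_1}\mu_P\Delta_{\CJ_1}(P)$ has expectation $O(\eta h)$, and Markov's inequality completes the proof.
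\end{proof}

\subsection{Modifying the Weights}
Fix such a set $\CJ$. Call $n$ \emph{typical} if $n=uv$, where $u\in\CU_J$ for some $J\subseteq\CJ$ and $v$ has no prime factor in a block of $\CJ$, and if the following hold:
\begin{enumerate}
\item[(a)] $h/2\le|J|\le2h$ and $Ne^{-T}\le P_Jv\le N$;
\item[(b)] $n$ is $0$-regular, $P^+(n)>z$, and $p^2\nmid n$ for all $p>y_0$;
\item[(c)] $n$ has at most $h$ prime factors up to $y_0$, counted with multiplicity.
\end{enumerate}
These conditions depend only on $J$ and $v$.

All but $O(N/\sqrt T)$ of the integers $n\le N$ with $P^+(n)>z$ are typical. Indeed, the proportion with two prime factors in one block or one cell, or divisible by $p^2$ with $p>y_0$, is $O(1/T)$. The Tur\'an--Kubilius inequality controls $|J|$, after which $P_Jv<Ne^{-T}$ forces $n\le4^hNe^{-T}$. Markov's inequality gives (c). For regularity, use
\[
\sum_{n\le N}(1+s)^{\omega(n;x,x')}\le N\exp\Big(s\sum_{x<p\le x'}\frac1p\Big),\qquad s=\frac h{2T\log T}.
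\]
This shows that each of the $O(T^6)$ inequalities fails for a proportion $O(\exp(-T^\delta))$ of the integers. Let $a^\circ$ be the restriction of $a$ to the typical integers.

For a sequence $b$, define $W_t(b)$ by \eqref{eq:W} with $b$ in place of $a$, and let $\CD(b)$ be the $L^2$ norm of $\sqrt{W_T(b)}-\sqrt{W_{T'}(b)}$. Now $\sqrt{W_t(b)}$ is the norm of a vector-valued polynomial in the $f(p)$, $p\le y(t)$, which depends linearly on $b$. Also $\E W_t(b)\le\|b\|_2^2/N$. Hence
\begin{equation}\label{eq:lip}
|\CD(b)-\CD(b')|\le2\|b-b'\|_2/\sqrt N.
\end{equation}
Integers with $P^+(n)\le z$ play no part in $W$, so it suffices to prove that $\CD(a^\circ)^2\ll\eta$.

\smallskip
\textbf{Passing to Gaussian variables.} We use Lindeberg's method to replace $f(p)$ by $\xi(p)$ for $p>y_0$. By (b), $W_t(a^\circ)$ is given by the same polynomial in both models and has the same mean. So we need only compare $\E\|G\|\|G'\|$, where $G$ and $G'$ are the polynomials for $t=T$ and $t=T'$.

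At a cost $O(1/T)$, replace $\|G\|\|G'\|$ by $\sqrt{(\|G\|^2+T^{-2})(\|G'\|^2+T^{-2})}$. This function of $(G,G')$ has third derivative $O(T^2(1+\|G\|+\|G'\|))$. By Lemma \ref{lem:fourth}, in every intermediate model $G$ and $G'$ have $L^4$ norm $O(e^{T/2})$, and their coefficients of the variable at $p$ have $L^4$ norm $O(e^{T/2}p^{-1/2})$. Steinhaus and Gaussian variables have the same moments up to order two. By Taylor's formula, all the replacements together cost $\ll T^2e^{2T}\sum_{p>y_0}p^{-3/2}\ll1/T$.

From now on we work in the Gaussian model. The bound \eqref{eq:lip} remains valid there for sequences supported on typical integers.

\smallskip
\textbf{Removing the part of low rank.} Let $c$ be the constant of Lemma \ref{lem:matrix}, and let $\delta_0$ be given by Lemma \ref{lem:tensor} with $\eps=c/8$. Choose an absolute constant $\eps_1\in(0,1/4)$ such that, for large $h$,
\begin{equation}\label{eq:eps1}
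3\cdot2^{\eps_1h}\bigg(\sum_{i\le\eps_1h}\binom{\lfloor2h\rfloor}i\bigg)^4\le e^{c\delta_0h/16}.
\end{equation}
For each $J$, regard $\psi_J=N^{-1/2}(a^\circ_{uv})_{u\in\CU_J,\,v}$ as a tensor with one factor $\CC^{\CB_P}$ for each $P\in J$ and a last factor indexed by $v$. Let $\Pi_{P,J}$ be the projection onto the top $d$ eigenvectors of $\Gamma_P(\psi_J)$. These projections act on different factors. For $H\subseteq J$, put
\[
\psi_{J,H}=\prod_{P\in H}\Pi_{P,J}\prod_{P\in J\setminus H}(1-\Pi_{P,J})\,\psi_J,\qquad\psi_J'=\sum_{|H|\le\eps_1h}\psi_{J,H}.
\]
Define $a'$ by $\psi'_J=N^{-1/2}(a'_{uv})$. It is supported on typical integers. By orthogonality and Lemma \ref{lem:blocks},
\[
\frac{\|a^\circ-a'\|_2^2}N\le\frac1{\eps_1h}\sum_{P\in\CJ}\sum_{J\ni P}\|\Pi_{P,J}\psi_J\|^2\le\frac1{\eps_1h}\sum_{P\in\CJ}\frac{|\CB_P|}P\Delta_\CJ(P)\ll\eta.
\]
The new weights need not be bounded, but for each $J$ and $v$ they satisfy
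\begin{equation}\label{eq:fibre}
\sum_{u\in\CU_J}|a'_{uv}|^2\le\sum_{u\in\CU_J}|a^\circ_{uv}|^2\le|\CU_J|.
\end{equation}
In view of \eqref{eq:lip} and the inequality $(\sqrt x-\sqrt{x'})^2\le|x-x'|$, it is now enough to show that
\begin{equation}\label{eq:goal}
\E|W_{t+1}(a')-W_t(a')|\ll T^{-2}\qquad\text{for integers }T'\le t<T.
\end{equation}

\subsection{Bounding One Increment}
Fix $t$, and condition on the variables at the primes up to $y(t)$. Then $W_{t+1}(a')=\|\sum_r\xi(r)G_r\|^2$ for certain vectors $G_r$, where $r$ runs over the squarefree products of primes in $(y(t),y(t+1)]$. Put $v_r=(G_{rn})_n$, so that $\|v_1\|^2=W_t(a')$. Let $M$ be the matrix whose rows are the $v_r$ with $r>1$. By Lemma \ref{lem:fourth}, the conditional variance of $W_{t+1}(a')$ is
\[
\sum_{(r,s)\ne(1,1)}|\langle v_r,v_s\rangle|^2\le2\|M\|_\infty^2\sum_s\|v_s\|^2,
\]
where the first sum omits only the term $r=s=1$. By \eqref{eq:fibre}, $\E\sum_s\|v_s\|^2\le\sum_s1/s\ll1$. So the left side of \eqref{eq:goal} is $\ll(\E\|M\|_\infty^2)^{1/2}$.

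Explicitly, the nonzero columns of $M$ are indexed by integers $\ell>1$ with no prime factor up to $y(t)$, and
\[
M_{r,\ell}=\frac{\mathbf 1_{P^+(\ell)>P^+(r)}}{\sqrt N}\sum_{P^+(m)\le y(t)}a'_{mr\ell}\,\xi(m),
\]
where $\xi(p)=f(p)$ for $p\le y_0$. Apply Lemma \ref{lem:fourth} to these small primes alone. This gives
\[
\E\|M\|_\infty^2\le\E\|\widetilde M\|_4^2\le\tn{\widetilde M}^2.
\]
Here $\widetilde M$ has rows $\rho=rg$ and columns $\kappa=\ell g'$, where $g$ and $g'$ are $y_0$-smooth, and
\[
\widetilde M_{\rho,\kappa}=\frac{\mathbf 1_{P^+(\kappa)>P^+(\rho)}}{\sqrt N}\sum_ma'_{m\rho\kappa}\,\xi(m),
\]
with $m$ now composed of primes in $(y_0,y(t)]$. We have $\rho,\kappa\in\CR$. By (b) and (c), $\log\rho\le T^2e^t$ in every nonzero row.

Let $\nu(n)$ be the number of divisors of $n$ composed of primes in $[2,y_0]\cup(y(t),y(t+1)]$. It bounds the number of representations $n=m\rho\kappa$. We have $\sum_{n\le N}\nu(n)\ll T^2N$, and $1\le\nu(n)=\nu(v)\le e^h$ for typical $n=uv$.

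Write $\widetilde M=\sum_JM_J$, according to the set $J$ of blocks of $\CJ$ that contain a prime factor of $m$. Let $w_P=(\xi(p))_{p\in\CB_P}$. Take any $\CI\subseteq\CJ$, and write $I=J\cap\CI$. Apply Lemma \ref{lem:matrix}(ii) to each block of $\CI$. Then fix the variables of these blocks, and apply Lemma \ref{lem:matrix}(i) to each remaining block of $\CJ$. By Minkowski's inequality,
\begin{equation}\label{eq:split}
\tn{\widetilde M}^2\le\sum_Jq^{|J|}(1-c\lambda)^{|I|}\,\Big\|\E_{w_{J\setminus I}}\tn{M_J(w_J)}^2\Big\|_{L^q(w_I)}.
\end{equation}

For fixed $w_J$ we have $M_J(w_J)=M(b)$, where $b(m,\rho,\kappa)$ is either zero or the coordinate $v=m\rho\kappa$ of $\psi'_J(w_J)$. Removing the $|J|$ prime factors of $u$ makes $m$ a $|J|$-regular integer. So Proposition \ref{prop:majorant} applies with $k=|J|$ and $X=N/P_J$. We take $A=6$ and $\eps=c\delta_0/8$.

The first term in its bound satisfies $\E_{w_{J\setminus I}}\|b\|_2^2\le g_I(\sqrt\nu\,\psi_J')$. For the second, there are at most $e^hX$ triples in the support of $b$. By Lemma \ref{lem:fourth} and \eqref{eq:fibre},
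\[
\E_{w_J}X\|b\|_4^4\le e^hX^2\big(2^{|J|}|\CU_J|/N\big)^2\le e^h\big(4^{|J|}\mu_J\big)^2.
\]
Since $e^{h/2}\sum_J4^{|J|}\mu_J\le e^{5h}$ and $q^{|J|}e^{-\lambda|J|}\le1$, \eqref{eq:split} becomes
\begin{equation}\label{eq:almost}
\tn{\widetilde M}^2\le e^{c\delta_0\lambda h/8}\Big(e^{-h}+\sum_J(1-c\lambda)^{|I|}\big\|g_I(\sqrt\nu\,\psi'_J)\big\|_{L^q}\Big).
\end{equation}

We average this over a random set $\CI$ that contains each block of $\CJ$ independently with probability $\delta_0$. Put $s_J=\|\sqrt\nu\,\psi_J\|^2$, so that $\sum_Js_J\ll T^2$. Fix $J$ with $s_J>0$, and let $\phi_H=\sqrt{\nu/s_J}\,\psi_{J,H}$. Then $\|\phi_H\|\le1$. For $P\in J\setminus H$, the choice of $\Pi_{P,J}$ gives
\[
\|\Gamma_P(\phi_H)\|_\infty\le\frac{e^h\|\psi_J\|^2}{d\,s_J}\le\frac{e^h}d\le(2h)^{-200h}.
\]
When $|H|\le\eps_1h$, Lemma \ref{lem:tensor} therefore applies to the factors in $J\setminus H$, with those in $H$ absorbed into the last factor. Together with \eqref{eq:onestep}, it gives
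\[
\E_\CI\E\,g_I(\phi_H)^2\le3\cdot2^{|H|}e^{c\delta_0|J|/8}.
\]
Let $g=g_I(\sum_{|H|\le\eps_1h}\phi_H)=g_I(\sqrt\nu\,\psi'_J)/s_J$. The triangle inequality and \eqref{eq:eps1} show that $\E_\CI\E g^2\le e^{c\delta_0|J|/4}$. As $\E g\le1$, H\"older's inequality gives $\|g\|_{L^q}\le(\E g^2)^\vartheta$. By H\"older's inequality in $\CI$,
\[
\E_\CI\big[(1-c\lambda)^{|I|}\|g\|_{L^q}\big]\le\big(\E_\CI(1-c\lambda)^{|I|}\big)^{1/q}e^{c\delta_0\vartheta|J|/4}\le e^{-3c\delta_0\vartheta|J|/4}\le e^{-c\delta_0\lambda h/4}.
\]
Inserting this into \eqref{eq:almost}, we find that $\tn{\widetilde M}^2\ll T^2\exp(-c\delta_0T^\delta/8)$. This proves \eqref{eq:goal}, and with it Proposition \ref{prop:variance}.\qed

\section{Proof of Optimality}
We first prove a qualitative version of the barrier estimates of Harper \cite{Ha20} and Xu \cite{Xu24}. For $x<x'$, define
\[
F(t)=\prod_{x<p\le x'}\frac{1-1/p}{|1-f(p)p^{-1/2-it}|^2},\qquad\CM=\int_{\mathbb R}F(t)\,\frac{dt}{2\pi(1/4+t^2)}.
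\]

\begin{lem}\label{lem:barrier}
If $x\to\infty$ and $\log_2x=o(\sqrt{\log_2x'})$, then $\E\min(\CM,\log x)\to0$.
\end{lem}
\begin{proof}
Let $F_u$ and $\CM_u$ be defined using only the primes up to $y(u)$. Then $(\CM_u)$ is a martingale of mean $1$. Let $\P^*$ be the probability measure $F(t)\,d\P\,dt/(2\pi(1/4+t^2))$. Under $\P^*$, given $t$, the variables $f(p)p^{-it}$ are independent, and their $k$th moments are $p^{-k/2}$.

Expanding the logarithm, we see that $\log F_u(t)$ is a sum of independent bounded terms, with mean $u-\log_2x+O(1)$ and variance $2(u-\log_2x)+O(1)$. Similarly, $\log F_u(t+s)-\log F_u(t)$ is $O(1)$ in $L^2(\P^*)$ for $0\le s\le e^{-u}$. Jensen's inequality on this interval shows that $\log\CM_u\ge\log F_u(t)-u$, up to an error that is bounded in $\P^*$-probability.

Put $L=\log_2x'$. The process $(\log F_{vL}(t)-vL)/\sqrt{2L}$, for $0<v\le1$, tends to Brownian motion in the sense of finite-dimensional distributions. Brownian motion is almost surely positive at some rational time in $(0,1]$. Hence the event $\Omega=\{\max_u\CM_u>(\log x)^2\}$ has $\P^*(\Omega)\to1$. By the maximal inequality, $\P(\Omega)\le(\log x)^{-2}$. Therefore $\E\min(\CM,\log x)\le\P^*(\Omega^c)+1/\log x\to0$.
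\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Recall that $z=\exp(\sqrt{\log N})$. We choose disjoint intervals $(x_i,x_i']\subseteq(1,z]$ for $1\le i\le K$. For (1), take $K=1$, $x_1=R$ and $x_1'=z$. For (2), take $x_1=\log N$, $\log_2x_i'=(\log_2x_i)^3$ and $x_{i+1}=x_i'$, for as long as $x_i'\le z$. Then $K\asymp\log_4N$. In both cases $K\le\log x_1$, and Lemma \ref{lem:barrier} applies uniformly to the corresponding integrals $\CM^{(i)}$.

List the integers above $N^{9/10}$ with no prime factor up to $z$ in increasing order, and colour them cyclically with $K$ colours. Give each $n\le N$ the colour of its part composed of primes above $z$. Only $o(N)$ integers remain uncoloured, and we put $a_n=0$ for these. If $n$ has colour $i$, write $n=un'$, where $u$ is the part of $n$ composed of primes in $(x_i,x_i']$. Put $a_n=\epsilon(n')$, where the $\epsilon(\cdot)$ are independent uniform signs.

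Let $r,s\le z$ be distinct. There is at most one $i$ for which $r/s$ is composed of primes in $(x_i,x_i']$, and there is none if $r,s\le x_1$. The integers of that colour contribute $O(1/(K\max(r,s)))$ to $c_N(r,s)$. The remaining terms of $Nc_N(r,s)$ are products of two distinct signs, and each product occurs at most $N^{1/10}$ times. So their sum has mean square at most $N^{11/10}$. We can therefore fix the signs so that all these sums, of which there are at most $z^2$, have modulus at most $N^{2/3}$. This gives the stated bounds for $c_N(r,s)$.

Given the $f(p)$ with $p\le z$, the conditional mean of $|S(N)|^2$ is a sum $\sum_iV^{(i)}$ over the colours. Let $\Sigma_i(j)$ be the sum of $f(u)$ over $u\le j$ composed of primes in $(x_i,x_i']$. Given only these primes, the conditional mean of $V^{(i)}$ is $N^{-1}\sum_{n'}|\Sigma_i(N/n')|^2$, where $n'$ has colour $i$ and no prime factor in $(x_i,x_i']$.

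Fix $j=\lfloor N/n'\rfloor$ and the $z$-smooth part $m$ of $n'$. Both are at most $N^{1/10}$. Then $n'/m$ lies in an interval of length $N/(mj(j+1))$. By the sieve and the cyclic colouring, it takes $\ll N/(Kmj^2\log z)$ values. Summing over $m$, we see that the conditional mean of $V^{(i)}$ is
\[
\ll\frac1K\prod_{x_i<p\le x_i'}\Big(1-\frac1p\Big)\int_1^\infty|\Sigma_i(v)|^2\frac{dv}{v^2}=\frac{\CM^{(i)}}K,
\]
by Parseval's identity. Jensen's inequality and Lemma \ref{lem:barrier} now give
\[
\E\min(|S(N)|^2,1)\ll\frac1K\sum_i\E\min(\CM^{(i)},K)\to0.\qedhere
\]
\end{proof}

\section{Proof of the Applications}
\begin{proof}[Proof of Corollary \ref{cor:app}(1)]
By \eqref{eq:harper}, we may assume that $g$ has mean zero. The formula for $c(r,s)$ follows from Weyl's equidistribution theorem. Choose $\alpha,\beta$ with $1/2<\alpha\beta<1/(2-\eps)$.

We first check \eqref{eq:H} for $a_n=e(k\theta n)$, with $k\ne0$ fixed. For $p,p'\in\CB_P$ in the relevant range, we have $P|c_N(p,p')|\le N^{-1/3}$ unless $\|k(p-p')\theta\|\le N^{-1/2}$. All the positive integers $m\le N^{1/3}$ with $\|m\theta\|\le N^{-1/2}$ give the same rational approximation to $\theta$. So they are multiples of the least one, say $\ell$; if there is none, put $\ell=\infty$. The Diophantine condition gives $\log\ell\gg(\log_2N)^{1/(2-\eps)}$.

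The proportion of pairs $p\ne p'$ with $\ell\mid k(p-p')$ is $O(\ell^{-1/2})$. This follows from the Brun--Titchmarsh inequality if $P\ge\ell^2$, and by counting all integers in a residue class otherwise. Applying the Cauchy--Schwarz inequality to the eigenvalues of $(Pc_N(p,p'))$, we get
\[
\Delta_N(P,d)^2\le\frac d{|\CB_P|^2}\sum_{p,p'}|Pc_N(p,p')|^2\ll d\,(\ell^{-1/2}+P^{-1/2}).
\]
This implies \eqref{eq:H}, since the rank there is at most $\min(\ell,P)^{o(1)}$.

As $\sqrt{\Delta_N(P,d)}$ is a seminorm in the weights, Theorem \ref{thm:B} applies, after scaling, to every trigonometric polynomial $Q$ of mean zero. For general $g$, the difference of the normalized sums for $g$ and $Q$ has $L^2$ norm tending to $\|g-Q\|_2$. Consequently the corresponding variables $V_y$ differ in $L^1$ by at most $\|g-Q\|_2(\|g\|_2+\|Q\|_2)$, uniformly in $y$. Letting $Q\to g$ in $L^2$ completes the proof.
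\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:app}(2)]
Bourgain and Garaev \cite[Theorem 16]{BG} proved that, for $2\le x<\ell$,
\[
\max_{(b,\ell)=1}\Big|\sum_{n\le x}e(b\bar n/\ell)\Big|\ll\frac{x\,(\log_2\ell)^3\log\ell}{(\log x)^{3/2}}.
\]
Take $b=\bar r-\bar s$ and $x=N/\max(r,s)$. This gives $\max(r,s)|c_N(r,s)|\ll(\log\ell)^{-\eps}$ for all distinct $r,s\le\sqrt N$, and Theorem \ref{thm:A} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} T. Ando, \emph{Comparison of norms $|||f(A)-f(B)|||$ and $|||f(|A-B|)|||$}, Math. Z. \textbf{197} (1988), 403--409.
\bibitem{BCL} K. Ball, E. A. Carlen and E. H. Lieb, \emph{Sharp uniform convexity and smoothness inequalities for trace norms}, Invent. Math. \textbf{115} (1994), 463--482.
\bibitem{BG} J. Bourgain and M. Z. Garaev, \emph{Sumsets of reciprocals in prime fields and multilinear Kloosterman sums}, Izv. Math. \textbf{78} (2014), 656--707; arXiv:1211.4184.
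\bibitem{BSZ} J. Bourgain, P. Sarnak and T. Ziegler, \emph{Disjointness of Moebius from horocycle flows}, in: From Fourier Analysis and Number Theory to Radon Transforms and Geometry, Springer, 2013, 67--83.
\bibitem{BH} F. G. S. L. Brand\~ao and A. W. Harrow, \emph{Quantum de Finetti theorems under local measurements with applications}, Comm. Math. Phys. \textbf{353} (2017), 469--506.
\bibitem{GW} O. Gorodetsky and M. D. Wong, \emph{On the limiting distribution of sums of random multiplicative functions}, arXiv:2508.12956.
\bibitem{Ha13} A. J. Harper, \emph{On the limit distributions of some sums of a random multiplicative function}, J. Reine Angew. Math. \textbf{678} (2013), 95--124.
\bibitem{Ha20} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi \textbf{8} (2020), e1.
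\bibitem{HSX} A. J. Harper, K. Soundararajan and M. W. Xu, \emph{Distribution of random multiplicative functions in short intervals, with proper normalization}, arXiv:2606.29040.
\bibitem{He} H. Helson, \emph{Hankel forms and sums of random variables}, Studia Math. \textbf{176} (2006), 85--92.
\bibitem{JS} J. Jacod and A. N. Shiryaev, \emph{Limit Theorems for Stochastic Processes}, 2nd ed., Springer, 2003.
\bibitem{Ja} S. Janson, \emph{On hypercontractivity for multipliers on orthogonal polynomials}, Ark. Mat. \textbf{21} (1983), 97--110.
\bibitem{Ka} I. K\'atai, \emph{A remark on a theorem of H. Daboussi}, Acta Math. Hungar. \textbf{47} (1986), 223--225.
\bibitem{La} R. Lata\l a, \emph{Estimates of moments and tails of Gaussian chaoses}, Ann. Probab. \textbf{34} (2006), 2315--2331.
\bibitem{Sc} J. Schlitt, \emph{Random multiplicative functions with periodic weights}, arXiv:2608.00184.
\bibitem{SX} K. Soundararajan and M. W. Xu, \emph{Central limit theorems for random multiplicative functions}, J. Anal. Math. \textbf{151} (2023), 343--374.
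\bibitem{Wa} X. Wang, \emph{Moments of random multiplicative functions with polynomial coefficients}, arXiv:2609.35187.
\bibitem{Xu24} M. W. Xu, \emph{Better than square-root cancellation for random multiplicative functions}, Trans. Amer. Math. Soc. Ser. B \textbf{11} (2024), 482--507.
\bibitem{Xu26} M. W. Xu, \emph{Escaping chaos in random multiplicative functions}, arXiv:2605.21737.
\end{thebibliography}
\end{document}
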